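\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf A Pairwise Wild Bootstrap \\ for Exponentially Many Simultaneous Confidence Intervals \\ Applied to Unequal Probability Sampling Without Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Summary}\end{center}
\noindent
For independent observations, multiplier bootstraps give valid simultaneous confidence intervals even when the parameters far outnumber the observations.
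We prove such a result for unequal probability sampling without replacement.
It covers all fixed-size strongly Rayleigh designs, among them rejective, Sampford, Pareto, pivotal and determinantal sampling.
Under the usual scaling, a vector of $p$ Horvitz-Thompson estimators based on $n$ units is Gaussian over all rectangles up to an error of order $(\log^5(pn)/n)^{1/4}$.
This matches the rate of Chernozhukov, Chetverikov, Kato and Koike for independent data.
The covariance matrix may be singular, and the variances may be of smaller order than under independent sampling.
The Gaussian law is reproduced by a wild bootstrap in which each pair of sampled units shares one multiplier with opposite signs, a device that Dobler used for tied competing risks data.
The same pair terms turn out to dominate all third cumulants of the design, and this inequality drives the proof.
The resulting intervals are asymptotically exact if the joint inclusion probabilities are not too small.
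A modified version is conservative without that restriction.

\section{Introduction}
\label{sec:intro}

A single survey typically yields a large table of estimates, for many variables, domains and thresholds.
Simultaneous statements about such a table require the distribution of a maximum.
For independent data, the wild bootstrap approximates this distribution even if the size of the table is exponential in a power of the sample size; see Chernozhukov et al.\ (2013, 2017, 2022).
Survey samples, however, are commonly drawn without replacement and with unequal probabilities, and then this theory does not apply.

Consider a population of $N$ units with fixed values $y_1,\dots,y_N\in\R^p$, from which exactly $n\ge2$ units are drawn.
Let $X_i$ be the indicator that unit $i$ is drawn, and write
\[
\pi_i=E(X_i),\qquad \pi_{ij}=E(X_iX_j),\qquad c_{ij}=\pi_i\pi_j-\pi_{ij}\quad(i\ne j).
\]
With $f_i=y_i/\pi_i$, the Horvitz-Thompson estimator of the total $\sum_i y_i$ is $\sum_iX_if_i$.
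Its error is
\[
W=\sum_{i=1}^N(X_i-\pi_i)f_i .
\]
A wild bootstrap with one multiplier per unit would imitate $W$ by $\sum_i\xi_iX_i\sqrt{1-\pi_i}\,f_i$.
The conditional covariance matrix of this sum has expectation $\sum_i\pi_i(1-\pi_i)f_if_i^\top$.
All covariances between units are lost, and in general they are not negligible.

Dobler (2017) met the same defect in survival analysis.
At a tied event time, the event counts of competing risks are multinomial and therefore negatively correlated.
He restored this correlation by multipliers that belong to \emph{pairs} of risks, carry square-root weights, and enter the two risks with opposite signs.
The construction works because a multinomial covariance matrix is a positive combination of squared pair differences.
A fixed sample size has the same effect as a tie.
It implies $\sum_{j\ne i}c_{ij}=\pi_i(1-\pi_i)$, and hence the formula of Sen (1953) and Yates and Grundy (1953),
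\begin{equation}\label{eq:syg}
\Sigma=\cov(W)=\sum_{i<j}c_{ij}(f_i-f_j)(f_i-f_j)^\top .
\end{equation}
If all $c_{ij}\ge0$, this suggests one multiplier for each pair of sampled units.

Matching covariances does not justify a bootstrap.
Indeed, low-order inclusion probabilities do not determine whether $W$ is asymptotically normal, even for $p=1$ (Chen, 2026).
Central limit theorems have mostly been proved design by design: by H\'ajek (1964) for rejective sampling, by Berger (1998) for high entropy designs, by Loonis and Mary (2019) for determinantal designs, and by Chauvet and Le Gleut (2021) for pivotal sampling.
Br\"and\'en and Jonasson (2012) identified the strong Rayleigh property as a common feature of many designs.
For count vectors with this property, Michelen and Sahasrabudhe (2019) proved a multivariate central limit theorem in fixed dimension, answering a question of Ghosh et al.\ (2017).
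Simultaneous inference has relied on a tight limit process, as in Cardot and Josserand (2011) and Boistard et al.\ (2017).
For general designs, the latter authors assume the univariate central limit theorem and bounds on correlations up to order four.

These results leave open whether the high-dimensional theory for independent data has a counterpart for unequal probability sampling without replacement.
We know of no such theorem, even for rejective sampling.
We provide one for all strongly Rayleigh designs, with absolute constants and without a superpopulation model.
The pair representation \eqref{eq:syg} is used twice.
It defines the resampling scheme, and its terms bound the rate at which $\Sigma$ changes when the design is tilted.

Section~\ref{sec:wbs} introduces the pairwise wild bootstrap and shows that it estimates all entries of $\Sigma$ at once.
Section~\ref{sec:joint} contains the third cumulant inequality and our main results, the Gaussian and bootstrap approximations.
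Studentized intervals and bands follow in Section~\ref{sec:bands}, where we also treat designs with vanishing joint inclusion probabilities.
Section~\ref{sec:ex} works out a design with strong local dependence, and Section~\ref{sec:disc} lists limitations and open questions.
The proofs are collected in Appendices~\ref{app:cov}--\ref{app:boot}.

\section{Proposed Wild Bootstrap Adjustment for Fixed-Size Sampling Designs}
\label{sec:wbs}

Our only structural assumption is the following.

\begin{cond}\label{cond:sr}
The sample size is fixed, all $\pi_i$ are positive, and the design is strongly Rayleigh. That is,
$g(z)=E\big(\prod_iz_i^{X_i}\big)$ is nonzero whenever $\im z_i>0$ for all $i$.
\end{cond}

This holds for simple random, rejective, Sampford and Pareto sampling, and for pivotal sampling in a fixed order (Br\"and\'en and Jonasson, 2012).
It holds for determinantal designs whose kernel is an orthogonal projection (Borcea et al., 2009).
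It is also preserved if independent designs are combined across strata.
We use two facts from Borcea et al.\ (2009).
\begin{itemize}
\item[(R1)] The strong Rayleigh property is preserved by conditioning on $X_i=1$. It is also preserved by \emph{tilting}, which multiplies the probability of each sample $x$ by $\exp(h^\top x)$, $h\in\R^N$, and renormalizes.
\item[(R2)] Strongly Rayleigh indicators are negatively associated: nondecreasing functions of disjoint sets of indicators have nonpositive covariance. In particular, $c_{ij}\ge0$.
\end{itemize}

Suppose for now that all $\pi_{ij}$ are positive.
Let $\xi_{ij}$, $i<j$, be independent standard normal multipliers, independent of the sample.
The wild bootstrap version of $W$ is
\begin{equation}\label{eq:boot}
\wh W=\sum_{i<j}\xi_{ij}X_iX_j\sqrt{\frac{c_{ij}}{\pi_{ij}}}\,(f_i-f_j).
\end{equation}
Thus $\xi_{ij}$ enters the weight of unit $i$ with a plus sign and the weight of unit $j$ with a minus sign.
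One replicate costs $O(n^2+np)$ operations, and no $p\times p$ matrix has to be formed.
Given the sample, $\wh W$ is centered Gaussian, and its covariance matrix is the Sen-Yates-Grundy estimator
\[
\wh\Sigma=\sum_{i<j}X_iX_j\frac{c_{ij}}{\pi_{ij}}(f_i-f_j)(f_i-f_j)^\top .
\]
Related schemes exist in the survey literature.
Rao and Wu (1988) resample pairs of units, and Beaumont and Patak (2012) generate weights with prescribed second moments.
What is new here is the validity of \eqref{eq:boot} in high dimensions.

We index the coordinates of $W$ by $a,b\in\{1,\dots,p\}$ and assume throughout that $\sigma_a^2=\Sigma_{aa}>0$.
Put $\wh\sigma_a^2=\wh\Sigma_{aa}$.
All bounds depend only on
\begin{equation}\label{eq:par}
\beta=\max_{a,i,j}\frac{|f_{ia}-f_{ja}|}{\sigma_a},\qquad
\kappa=\max_{i\ne j}\frac{c_{ij}}{\pi_{ij}},\qquad
L=\log(epn),\qquad \ell=\log(e+n\beta^2).
\end{equation}
The number $\beta$ is the largest effect of exchanging one unit for another, measured in true standard deviations.
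The number $\kappa$ measures how hard the variances are to estimate.
It is at most $1/(n-1)$ for simple random sampling, and at most $1$ for stratified simple random sampling with at least two draws per stratum.
The letter $C$ denotes absolute constants, whose values may change from line to line.

\begin{thm}\label{thm:cov}
Assume Condition~\ref{cond:sr} and $\kappa<\infty$, and let $\eta^2=\beta^2L(1+\kappa L)$. With probability at least $1-1/n$,
\[
\Delta:=\max_{a,b}\frac{|\wh\Sigma_{ab}-\Sigma_{ab}|}{\sigma_a\sigma_b}\le C(\eta+\eta^2).
\]
\end{thm}

See Appendix~\ref{app:cov} for the proof.
No assumption on third or fourth order inclusion probabilities is needed.

\section{Joint Approximation of Exponentially Many Horvitz-Thompson Estimators}
\label{sec:joint}

It remains to show that $W$ itself is approximately Gaussian.
For $x\in\R^N$, collect the pair terms that involve unit $i$:
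\[
\cE_i(x)=\sum_{j\ne i}c_{ij}(x_i-x_j)^2,\qquad\text{so that}\qquad\sum_i\cE_i(x)=2\,\mathrm{var}(x^\top X).
\]
The third joint cumulant $\cum(\cdot,\cdot,\cdot)$ is the expected product of the three centered arguments.

\begin{thm}\label{thm:cum}
Assume Condition~\ref{cond:sr}. For every unit $i$ and all $x,x'\in\R^N$,
\[
\big|\cum(X_i,\,x^\top X,\,x'^\top X)\big|\le\sqrt{\cE_i(x)\,\cE_i(x')} .
\]
\end{thm}

This is derived in Appendix~\ref{app:cum}.
The cumulant on the left is the derivative of $\cov(x^\top X,x'^\top X)$ when the design is tilted in favor of unit $i$.
Hence that derivative is controlled by the pairs containing $i$.
We exploit this by tilting the design along a random path until the sample is almost determined.
Along the path, $W$ is replaced by a Gaussian vector with the current mean and covariance matrix.
Theorem~\ref{thm:cum} shows that the law of this vector hardly changes.

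Let $\mathcal R$ be the class of closed, possibly unbounded, rectangles in $\R^p$.

\begin{thm}\label{thm:clt}
Assume Condition~\ref{cond:sr}, and let $Z\sim N(0,\Sigma)$. Then
\[
\sup_{R\in\mathcal R}\big|P(W\in R)-P(Z\in R)\big|\le C\,(\beta^2\ell^2L^5)^{1/4}.
\]
\end{thm}

The proof is the subject of Appendix~\ref{app:clt}.
The population size does not enter the bound, and joint inclusion probabilities may vanish.
Combining Theorems~\ref{thm:cov} and~\ref{thm:clt} yields the bootstrap approximation, proved in Appendix~\ref{app:boot}.

\begin{thm}\label{thm:boot}
Assume Condition~\ref{cond:sr} and $\kappa<\infty$, and let
\begin{equation}\label{eq:delta}
\delta=\big\{\beta^2L^5(\ell^2+\kappa L)\big\}^{1/4}.
\end{equation}
With probability at least $1-1/n$,
\[
\sup_{R\in\mathcal R}\big|P(\wh W\in R\mid X)-P(W\in R)\big|\le C\delta .
\]
\end{thm}

\begin{rem}[Comparison with independent data]
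Suppose that the $y_{ia}$ are uniformly bounded, $\pi_i\ge\lambda n/N$ and $\sigma_a^2\ge\lambda N^2/n$ for a fixed $\lambda>0$.
Then $\beta=O(n^{-1/2})$ and $\ell=O(1)$.
The error in Theorem~\ref{thm:clt} is then of order $(\log^5(pn)/n)^{1/4}$, the rate of Chernozhukov et al.\ (2022) for independent summands with an arbitrary correlation matrix.
The bootstrap has the same rate if $\kappa L$ is bounded, and it loses a factor $L^{1/4}$ if only $\kappa$ is bounded.
Variances of smaller order are also allowed: for bounded $\kappa$, the condition $\beta^2L^7\to0$ always suffices.
\end{rem}

\begin{rem}[Random sample sizes]
A strongly Rayleigh measure on $N$ units is a marginal of a strongly Rayleigh measure of fixed size $N$ on $2N$ units (Borcea et al., 2009, Theorem~4.2).
Assign $f_i=0$ to the added units and discard units that are never drawn.
Theorem~\ref{thm:clt} then holds for every strongly Rayleigh measure, with $n$ replaced by $N$ and $\beta$ replaced by $2\max_{a,i}|f_{ia}|/\sigma_a$.
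This includes all determinantal measures on a finite set with a Hermitian kernel.
\end{rem}

\section{Extension to Studentized Intervals and Confidence Bands}
\label{sec:bands}

For $\alpha\in(0,1)$, let $\wh z$ be the conditional $(1-\alpha)$-quantile of $\max_a|\wh W_a|/\wh\sigma_a$ given the sample, where $0/0=0$.
The simultaneous confidence intervals for the $p$ totals are
\begin{equation}\label{eq:ci}
\sum_iX_if_{ia}\pm\wh z\,\wh\sigma_a,\qquad a=1,\dots,p.
\end{equation}

\begin{thm}\label{thm:ci}
Assume Condition~\ref{cond:sr} and $\kappa<\infty$.
The probability that all intervals \eqref{eq:ci} cover their totals differs from $1-\alpha$ by at most $C\delta$.
\end{thm}

Some designs, such as pivotal sampling, never draw certain pairs together.
The corresponding terms of \eqref{eq:syg} cannot be estimated without bias, and a second adjustment is needed.
Choose $\kappa_0>0$ and let $\cP$ be the set of pairs with $c_{ij}\le\kappa_0\pi_{ij}$.
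For the other pairs we return to individual multipliers.
With further independent standard normal variables $\xi_i$, redefine
\begin{equation}\label{eq:boot2}
\wh W=\sum_{i<j:\,\{i,j\}\in\cP}\xi_{ij}X_iX_j\sqrt{\frac{c_{ij}}{\pi_{ij}}}\,(f_i-f_j)+\sum_i\xi_iX_i\sqrt{w_i}\,f_i,
\qquad w_i=\frac2{\pi_i}\sum_{j:\,\{i,j\}\notin\cP}c_{ij}.
\end{equation}
Let $\wh\Sigma$ be its conditional covariance matrix, and define $\wh\sigma_a$ and $\wh z$ accordingly.

\begin{thm}\label{thm:cons}
Assume Condition~\ref{cond:sr}.
Let $\delta_0$ be given by \eqref{eq:par} and \eqref{eq:delta} with $\kappa_0$ in place of $\kappa$ and $\beta_0=2\max_{a,i}|f_{ia}|/\sigma_a$ in place of $\beta$.
The intervals \eqref{eq:ci} based on \eqref{eq:boot2} have simultaneous coverage probability at least $1-\alpha-C\delta_0$.
\end{thm}

Both theorems are proved in Appendix~\ref{app:boot}.

\begin{rem}[Equal precision bands in many domains]
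Let $t_1,\dots,t_N$ be the values of a real variable, possibly with ties, and let $D_1,\dots,D_m$ be possibly overlapping domains.
The counts $\#\{i\in D_r:t_i\le t\}$, for all $r$ and $t$, comprise at most $mN$ different nonzero totals.
Fix any family of them whose estimators have standard deviations of at least $\sigma_{\min}$.
Then $\beta\le1/(\sigma_{\min}\min_i\pi_i)$.
For bounded $\kappa$, the intervals \eqref{eq:ci} therefore form asymptotically exact equal precision bands, jointly over all domains, as soon as
\[
\sigma_{\min}\min_i\pi_i\big/\log^{7/2}(mN)\longrightarrow\infty .
\]
No limit process needs to exist, and the bands may extend far into the tails.
\end{rem}

\section{A Worked Example}
\label{sec:ex}

Let the units be the $N=2^d$ combinations of $d\ge2$ binary factors.
Two units are neighbors if they differ in exactly one factor.
Huang (2019) constructed a symmetric matrix $A$ with entries $\pm1$ for neighbors, zeros elsewhere, and $A^2=dI$.
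The matrix $(I+A/\sqrt d)/2$ is an orthogonal projection of rank $N/2$.
The determinantal design with this kernel has
\[
n=\frac N2,\qquad \pi_i=\frac12,\qquad c_{ij}=\frac1{4d}\,1\{i,j\text{ are neighbors}\},\qquad\kappa=\frac1{d-1}.
\]
It violates the condition $c_{ij}=O(n/N^2)$ of Boistard et al.\ (2017).

If the outcome equals the first factor, its estimated total has variance $N/(2d)$.
The unadjusted wild bootstrap of Section~\ref{sec:intro} estimates $N/2$ instead, or $N/4$ if the $f_i$ are centered first.
Its intervals are too wide by a factor of order $\sqrt d$, whereas $\wh\Sigma$ is unbiased.

Now consider all nonconstant binary outcomes that depend on at most $r=\lfloor d/9\rfloor$ factors, for $d\ge9$.
Their number $p$ lies between $2^{2^r}-2$ and $d^r2^{2^r}$, so it is exponential in $N^{1/9}$.
Each of these outcomes differs on at least $2^{d-r}$ pairs of neighbors.
Hence $\beta^2\le4d\,2^{r-d}$ and $L\le C2^{d/9}$.
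By Theorem~\ref{thm:ci}, the simultaneous coverage error is $O\big((d\,2^{-d/9})^{1/4}\big)$, which tends to zero.

\section{Discussion and Future Research}
\label{sec:disc}

Multipliers with opposite signs were devised to repair the wild bootstrap at tied event times.
We have shown that they also repair it under sampling without replacement, for exponentially many estimates at once.
For strongly Rayleigh designs, the pair terms determine the covariances and bound the third cumulants.
This is enough to recover the Gaussian approximation rate known for independent data.

Several questions remain.
Our bounds involve the largest pair difference $\beta$, and a version with pair moments would suit heavy-tailed variables better.
We do not claim that the exponents $1/4$ and $5$ are optimal.
The constants have not been computed and we report no simulations, so the accuracy in small samples is still to be studied.
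Finally, the proof uses the strong Rayleigh property itself and not only negative association.
It does not cover adaptive schemes such as the local pivotal method or the cube method.

\appendix

\section{Consistency of the Pairwise Covariance Estimator}
\label{app:cov}

In the appendices we rescale the coordinates so that $\sigma_a=1$.
We write $f_{\cdot a}=(f_{ia})_i\in\R^N$, $|\cdot|_\infty$ for the maximum norm, and $\|\cdot\|_k$ for the $L^k$-norm.
Let $k$ be the smallest even integer with $k\ge L$, so that $k\le3L$, $p^{1/k}\le e$ and $n^{1/k}\le e$.
By \eqref{eq:syg}, $1\le\beta^2\sum_{i<j}c_{ij}\le\beta^2n/2$, that is,
\begin{equation}\label{eq:betalow}
\beta^2\ge2/n .
\end{equation}

The following proof combines a size-biased coupling (cf.\ Ghosh and Goldstein, 2011) with the covering property of Pemantle and Peres (2014).

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
\emph{Step 1: row sums.}
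Let $R_i=X_i\sum_{j\ne i}X_jc_{ij}/\pi_{ij}$ and $R(X)=\max_iR_i$.
For a set $J$ of units, let $X_J=\prod_{j\in J}X_j$.
We claim that
\begin{equation}\label{eq:row}
E\big(R(X)^k\mid X_J=1\big)^{1/k}\le e^3(1+\kappa k)\qquad\text{if }|J|\le2\text{ and }P(X_J=1)>0 .
\end{equation}
Fix $i$ with $P(X_{J\cup\{i\}}=1)>0$ and condition on this event.
By (R1) and (R2), the remaining $X_j$ are negatively associated and have means at most $\pi_{ij}/\pi_i$.
Let $\lambda=1/(\kappa+1/k)$, so that $\lambda\le k$ and $\lambda c_{ij}/\pi_{ij}\le1$.
Each unit of $J$ contributes at most $1$ to $\lambda R_i$.
Since $e^u\le1+2u$ on $[0,1]$,
\[
E\big(e^{\lambda R_i}\mid X_{J\cup\{i\}}=1\big)\le\exp\Big(2+2\lambda\sum_{j\ne i}\frac{c_{ij}}{\pi_i}\Big)\le e^{2+2k}.
\]
The inequality $u^k\le(k/(e\lambda))^ke^{\lambda u}$ for $u\ge0$ bounds the conditional $k$th moment of $R_i$ by $\{e^2(1+\kappa k)\}^k$.
Summing over $i$ with the weights $P(X_i=1\mid X_J=1)$, which add up to $n$, gives \eqref{eq:row}.

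\emph{Step 2: coupling.}
Let $0<\pi_i<1$.
By (R2), the law of the other indicators given $X_i=1$ is stochastically smaller than their law given $X_i=0$.
Strassen's theorem couples the two sets of units so that the first is contained in the second.
Their sizes are $n-1$ and $n$.
Hence an unconditioned sample can be coupled with a sample conditioned on $X_i=1$ so that they differ by at most one exchange of units.
This is trivially true if $\pi_i=1$.
By (R1), the argument can be repeated for a second unit.

Fix $x=f_{\cdot a}\pm f_{\cdot b}$ and put
\[
Q=Q(X)=\sum_{i<j}X_iX_j\frac{c_{ij}}{\pi_{ij}}(x_i-x_j)^2,\qquad s=E(Q)\le4 .
\]
If $s=0$, then $Q=0$, so assume $s>0$.
Choose $J=\{i,j\}$ with probability $c_{ij}(x_i-x_j)^2/s$, independently of $X$.
Let $X'$ have the law of $X$ given $X_J=1$, coupled so that $X'$ and $X$ differ by at most two exchanges.
Then $Q'=Q(X')$ satisfies $E\{Q\psi(Q)\}=sE\{\psi(Q')\}$ for every function $\psi$.

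Deleting a unit from a sample decreases $Q$ by at most $4\beta^2R$ and does not increase $R$.
Comparing both samples with their intersection shows that
\[
D:=|Q'-Q|\le8\beta^2\max\{R(X),R(X')\}.
\]
By \eqref{eq:row}, $\|D\|_k\le D_0:=C\beta^2(1+\kappa k)$.

\emph{Step 3: moments.}
Let $\gamma=\|Q-s\|_k$.
As $k$ is even, the mean value theorem and H\"older's inequality give
\[
\gamma^k=sE\big\{(Q'-s)^{k-1}-(Q-s)^{k-1}\big\}
\le4kE\big\{D(|Q-s|+D)^{k-2}\big\}\le4kD_0(\gamma+D_0)^{k-2}.
\]
If $\gamma>kD_0$, then $(\gamma+D_0)^{k-2}\le e\gamma^{k-2}$, and so $\gamma^2\le4ekD_0$.
In both cases, $\gamma\le C(\eta+\eta^2)$.

The quantity $4(\wh\Sigma_{ab}-\Sigma_{ab})$ is the difference of the two variables $Q-s$ that belong to the two signs in $x$.
Therefore $\|\Delta\|_k\le p^{2/k}C(\eta+\eta^2)$.
Markov's inequality yields $P(\Delta>e\|\Delta\|_k)\le e^{-k}\le1/n$.
\end{proof}

\section{Derivation of the Third Cumulant Inequality}
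\label{app:cum}

We use a classical fact about real rational functions $\psi$ with $\im\psi(w)\ge0$ for $\im w>0$.
Every such function has the form
\begin{equation}\label{eq:pick}
\psi(w)=A_0+A_1w-\sum_m\frac{r_m}{w-\lambda_m},\qquad A_0,\lambda_m\in\R,\quad A_1,r_m\ge0 .
\end{equation}
The function $\phi$ below is the barrier function of Marcus et al.\ (2015), and the first of our two inequalities is a form of its convexity.

\begin{proof}[Proof of Theorem~\ref{thm:cum}]
First let $x'=x$.
Since the sample size is fixed, both sides are unchanged if a constant is added to all entries of $x$.
We may thus assume $x_i=0$.

Let $\phi=\partial_ig/g$, which is homogeneous of degree $-1$ and satisfies $\phi(\one)=\pi_i$.
Suppose that all $\im z_j>0$.
The polynomial $g$ is affine in $z_i$.
So either $\phi(z)=0$, or $\phi(z)=1/(z_i-z_*)$ for a root $z_*$ with $\im z_*\le0$.
In both cases $\im\phi(z)\le0$.
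By conjugation, $\im\phi(z)\ge0$ if all $\im z_j<0$.

We have $\partial_j\phi(\one)=-c_{ij}$ for $j\ne i$.
Hence $\sum_jx_j^2\partial_j\phi(\one)=-\cE_i(x)$.
Put
\[
\phi_1=\sum_jx_j\partial_j\phi(\one),\qquad \phi_2=\sum_{j,l}x_jx_l\partial_j\partial_l\phi(\one).
\]
Because $x_i=0$, the mean of $X_i$ in the design tilted by $tx$ is $\phi(e^{tx_1},\dots,e^{tx_N})$.
Its second derivative at $t=0$ is
\begin{equation}\label{eq:cumid}
\cum(X_i,x^\top X,x^\top X)=\phi_2-\cE_i(x).
\end{equation}

By homogeneity, as $w\to\infty$,
\begin{align*}
\psi_1(w)&:=-\phi(w+x_1,\dots,w+x_N)=-\frac{\pi_i}{w}-\frac{\phi_1}{w^2}-\frac{\phi_2}{2w^3}+O(w^{-4}),\\
\psi_2(w)&:=\phi\Big(\frac1{w-x_1},\dots,\frac1{w-x_N}\Big)=\pi_iw+\phi_1+\frac{\phi_2/2-\cE_i(x)}{w}+O(w^{-2}).
\end{align*}
Both functions are of the form \eqref{eq:pick}.
For $\psi_1$, the coefficient of $w^{-3}$ is $-\sum_mr_m\lambda_m^2\le0$, so $\phi_2\ge0$.
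For $\psi_2$, the coefficient of $w^{-1}$ is $-\sum_mr_m\le0$, so $\phi_2\le2\cE_i(x)$.
By \eqref{eq:cumid}, the theorem holds for $x'=x$.

In general, polarization bounds the absolute cumulant by
\[
\tfrac14\{\cE_i(x+x')+\cE_i(x-x')\}=\tfrac12\{\cE_i(x)+\cE_i(x')\}.
\]
Replace $(x,x')$ by $(tx,x'/t)$ and take the infimum over $t>0$.
\end{proof}

\section{Gaussian Approximation over Rectangles}
\label{app:clt}

The random tilting below is a version of the stochastic localization of Eldan (2013).
Eldan et al.\ (2020) used it to prove central limit theorems for independent sums.
The smoothing and the self-bounding argument in Step~4 follow Chernozhukov et al.\ (2017, 2022).

We need Nazarov's inequality (Chernozhukov et al., 2017, Lemma~A.1).
For a centered Gaussian vector $Z\in\R^p$ with unit variances, $y\in\R^p$ and $\varepsilon>0$,
\begin{equation}\label{eq:naz}
P(Z\le y+\varepsilon)-P(Z\le y)\le\varepsilon\nu,\qquad \nu=C\sqrt L .
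\end{equation}
Here inequalities and the addition of scalars are meant coordinatewise, and we take $\nu\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Replacing $f_i$ by $(f_i,-f_i)$ doubles $p$ and leaves $\beta$ unchanged.
It therefore suffices to treat the orthants $\{x\le y\}$, $y\in\R^p$.
Subtracting $f_1$ from all $f_i$ does not change $W$, so we may assume $|f_i|_\infty\le\beta$.
We may also assume $\beta L^{5/2}\le1$, because otherwise the assertion is trivial.

\emph{Step 1: tilted designs.}
Let $P_h$ be the design tilted by $h\in\R^N$, which satisfies Condition~\ref{cond:sr} by (R1).
Under $P_h$, let $\pi_i(h)$ be the inclusion probabilities and $\Gamma(h)$ the covariance matrix of $X$.
Let $m(h)$ and $S(h)$ be the mean and covariance matrix of the unchanged statistic $W$.
Suppressing $h$, put
\[
v_i=\Gamma_{ii},\qquad\tau=\sum_iv_i,\qquad V=\max_aS_{aa},\qquad\omega_i=\frac1{v_i+1/N}.
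\]
The pair representation, applied to $P_h$, gives
\begin{equation}\label{eq:basic}
\sum_j|\Gamma_{ij}|=2v_i,\qquad x^\top\Gamma x\le2\sum_iv_ix_i^2,\qquad V\le\frac{\beta^2\tau}2 .
\end{equation}
From now on $\partial_i$ denotes differentiation in $h_i$.
We have $\partial_im=\cov_h(X_i,W)$, and the matrix $K_i=\partial_iS$ has entries $K_{i,ab}=\cum_h(X_i,W_a,W_b)$.
Apply Theorem~\ref{thm:cum} to $P_h$.
Since $\cE_i(f_{\cdot b})\le\beta^2v_i$ and $\omega_iv_i\le1$, we obtain
\begin{equation}\label{eq:key}
\sum_i\omega_iK_{i,ab}^2\le\beta^2\sum_i\cE_i(f_{\cdot a})=2\beta^2S_{aa}\le2\beta^2V .
\end{equation}

\emph{Step 2: a random path of tilts.}
With independent standard Brownian motions $B_i$, let $h_t$ solve
\[
\dd h_{t,i}=\omega_i(h_t)^{1/2}\,\dd B_{t,i}+\omega_i(h_t)\big\{\pi_i(h_t)-\tfrac12\big\}\,\dd t,\qquad h_0=0 .
\]
The coefficients are smooth, bounded and Lipschitz, so there is a unique solution.
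Its generator is
\[
\cA=\frac12\sum_i\omega_i\big\{\partial_i^2+(2\pi_i-1)\partial_i\big\}.
\]
For any statistic $Y$, the identity $X_i^2=X_i$ gives $\partial_i^2E_h(Y)=(1-2\pi_i)\partial_iE_h(Y)$.
Thus $\cA E_h(Y)=0$, and $E_{h_t}(Y)$ is a martingale.
Applying this to $W$ and $WW^\top$ yields
\begin{equation}\label{eq:drift}
\cA m=0,\qquad\cA S=-\sum_i\omega_i\,\partial_im\,(\partial_im)^\top .
\end{equation}
A subscript $t$ will indicate evaluation at $h_t$.

By \eqref{eq:drift} and \eqref{eq:key}, the process $S_{aa,t}$ has nonpositive drift, and its quadratic variation grows at rate at most $2\beta^2S_{aa,t}$.
In the same way, $\cA v_i=-\sum_j\omega_j\Gamma_{ij}^2\le-\omega_iv_i^2\le1/N-v_i$.
So the drift of $\tau_t$ is at most $1-\tau_t$.
By \eqref{eq:basic}, its quadratic variation grows at rate
\[
\sum_j\omega_j\Big\{\sum_i(1-2\pi_i)\Gamma_{ij}\Big\}^2\le4\sum_j\omega_jv_j^2\le4\tau_t .
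\]

Consider any bounded positive It\^o process $Y_t$ with drift at most $\mu_0-\mu_1Y_t$ and quadratic variation rate at most $\mu_2Y_t$, where $\mu_0,\mu_1,\mu_2\ge0$.
It\^o's formula and $E(Y_t^{k-1})\le\|Y_t\|_k^{k-1}$ show that
\[
\frac{\dd}{\dd t}\|Y_t\|_k\le\mu_0+\frac{(k-1)\mu_2}2-\mu_1\|Y_t\|_k .
\]
Since $S_{aa,0}=1$ and $\tau_0\le n$, it follows that
\[
\|S_{aa,t}\|_k\le1+k\beta^2t,\qquad\|\tau_t\|_k\le ne^{-t}+2k,\qquad E(\tau_t)\le ne^{-t}+1 .
\]

Let $T=\log n\le L$, so that $k\beta^2T\le3$.
The first bound gives $\|V_t\|_k\le4p^{1/k}\le4e$ for $t\le T$.
Together with the second bound and \eqref{eq:basic}, this implies
\[
\|V_t\|_k\le4e\min\{1,n\beta^2e^{-t}\}+\beta^2k .
\]
As $T\beta\sqrt k\le\sqrt3$, integration yields
\begin{equation}\label{eq:int}
\int_0^T\big(\|V_t\|_k^{1/2}+\|V_t\|_k\big)\,\dd t\le C\ell .
\end{equation}

\emph{Step 3: Gaussian interpolation.}
For fixed $h$, let $G\sim N(0,\Gamma(h))$ and $U=m(h)+\sum_jG_jf_j$.
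Then $U\sim N(m(h),S(h))$ and $\cov(G_i,U)=\partial_im$.
Let $\varphi:\R^p\to\R$ be smooth and bounded with bounded derivatives, and put $u(h)=E\varphi(U)$.

All $P_h$ have the same support, so the range of $S(h)$ does not depend on $h$, and $u$ is smooth.
Write $M:\nabla^2=\sum_{a,b}M_{ab}\nabla_a\nabla_b$, where $\nabla$ acts on the argument of $\varphi$.
The differentiation rule for Gaussian expectations gives
\[
\partial_iu=E(\mathcal D_i\varphi)(U),\qquad \mathcal D_i=\partial_im\cdot\nabla+\tfrac12K_i:\nabla^2 .
\]
A second differentiation shows that
\[
\cA u=\frac12\sum_i\omega_iE(\mathcal D_i^2\varphi)(U)+E\Big\{\Big(\cA m\cdot\nabla+\frac12\cA S:\nabla^2\Big)\varphi(U)\Big\}.
\]
By \eqref{eq:drift}, all terms with first and second derivatives of $\varphi$ cancel.
In the terms with third derivatives, we use Gaussian integration by parts in the form $E\{(\partial_im\cdot\nabla)\psi(U)\}=E\{G_i\psi(U)\}$.
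This leaves
\begin{equation}\label{eq:gen}
\cA u=\frac12\sum_{a,b}E\{\zeta_{ab}\nabla_a\nabla_b\varphi(U)\}
+\frac18\sum_{a,b,a',b'}\Big(\sum_i\omega_iK_{i,ab}K_{i,a'b'}\Big)E\{\nabla_a\nabla_b\nabla_{a'}\nabla_{b'}\varphi(U)\},
\end{equation}
where $\zeta_{ab}=\sum_i\omega_iK_{i,ab}G_i$.

By \eqref{eq:basic} and \eqref{eq:key}, $\zeta_{ab}$ is centered Gaussian with variance at most $4\beta^2V$.
By \eqref{eq:key} and the Cauchy-Schwarz inequality, the coefficients in brackets are at most $2\beta^2V$ in absolute value.
Let $U_t$ and $\zeta_{ab,t}$ be these variables, constructed conditionally on $h=h_t$.
Then $U_0\sim N(0,\Sigma)$, and
\begin{equation}\label{eq:zeta}
\big\|\max_{a,b}|\zeta_{ab,t}|\big\|_k\le2p^{2/k}\sqrt k\,\beta\,\|V_t\|_k^{1/2}\le C\beta\sqrt L\,\|V_t\|_k^{1/2}.
\end{equation}

\emph{Step 4: smoothing.}
Let $\varepsilon^2=A\ell\beta L^{3/2}$, with an absolute constant $A\ge1$ to be chosen.
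Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.
For $y\in\R^p$, define
\[
F(x)=\frac\varepsilon L\log\sum_a\exp\Big\{\frac L\varepsilon(x_a-y_a)\Big\},\qquad\varphi=\chi(F/\varepsilon).
\]
Since $0\le F(x)-\max_a(x_a-y_a)\le\varepsilon$,
\begin{equation}\label{eq:sand}
1\{x\le y\}\le\varphi(x)\le1\{x\le y+2\varepsilon\}.
\end{equation}
All derivatives of $\varphi$ vanish outside the shell $\mathcal S=\{x\le y+2\varepsilon\}\setminus\{x\le y\}$.

The derivatives of $F$ of order $r$ are $(L/\varepsilon)^{r-1}$ times the joint cumulants of a multinomial vector with one trial.
For $r\le4$, the absolute values of these cumulants have a sum bounded by $C$.
The chain rule then gives
\begin{equation}\label{eq:der}
\sum_{a_1,\dots,a_r}|\nabla_{a_1}\cdots\nabla_{a_r}\varphi(x)|\le C\varepsilon^{-r}L^{r-1}1\{x\in\mathcal S\},\qquad r=1,\dots,4.
\end{equation}

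Define
\[
\rho=\sup_{t\le T}\ \sup_{y'\in\R^p}|P(U_t\le y')-P(Z\le y')|,\qquad\theta=2\varepsilon\nu+2\rho .
\]
By \eqref{eq:naz}, $P(U_t\in\mathcal S)\le\theta$.
By \eqref{eq:betalow}, $\theta\ge\varepsilon\ge n^{-1/4}$, so that $\theta^{1-1/k}\le e\theta$.
Now \eqref{eq:gen}, \eqref{eq:der}, H\"older's inequality and \eqref{eq:zeta} yield
\begin{align*}
|E\{\cA u(h_t)\}|&\le CE\Big[\Big(\frac L{\varepsilon^2}\max_{a,b}|\zeta_{ab,t}|+\frac{\beta^2L^3}{\varepsilon^4}V_t\Big)1\{U_t\in\mathcal S\}\Big]\\
&\le C\theta\Big(\frac{\beta L^{3/2}}{\varepsilon^2}\|V_t\|_k^{1/2}+\frac{\beta^2L^3}{\varepsilon^4}\|V_t\|_k\Big).
\end{align*}
Dynkin's formula and \eqref{eq:int} give $|E\varphi(U_t)-E\varphi(Z)|\le C\theta/A$ for all $t\le T$ and all $y$, where $C$ does not depend on $A$.
Fix $A$ so large that
\begin{equation}\label{eq:quarter}
|E\varphi(U_t)-E\varphi(Z)|\le\theta/4 .
\end{equation}
Using \eqref{eq:sand} at $y$ and at $y-2\varepsilon$, together with \eqref{eq:naz}, we get
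\[
\rho\le2\varepsilon\nu+\frac\theta4=\frac52\varepsilon\nu+\frac\rho2 .
\]
Hence $\rho\le5\varepsilon\nu$ and $\theta\le12\varepsilon\nu$.

\emph{Step 5: the end of the path.}
By the martingale property, $E\varphi(W)=E\{E_{h_T}\varphi(W)\}$.
For every $h$, \eqref{eq:basic} and the Gaussian maximal inequality give
\begin{align*}
E_h|W-m(h)|_\infty&\le\beta\sum_iE_h|X_i-\pi_i(h)|=2\beta\tau,\\
E|U-m(h)|_\infty&\le\sqrt{2V\log(2p)}\le\beta\sqrt{L\tau}.
\end{align*}
Recall that $E(\tau_T)\le2$.
Using \eqref{eq:der} with $r=1$, we obtain
\[
|E\varphi(W)-E\varphi(U_T)|\le C\beta\sqrt L/\varepsilon\le C\varepsilon .
\]
Together with \eqref{eq:quarter}, this shows that $|E\varphi(W)-E\varphi(Z)|\le C\varepsilon\nu$ for every $y$.
A last application of \eqref{eq:sand} and \eqref{eq:naz} gives
\[
\sup_y|P(W\le y)-P(Z\le y)|\le C\varepsilon\nu\le C(\beta^2\ell^2L^5)^{1/4}.\qedhere
\]
\end{proof}

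\section{Validity of the Wild Bootstrap and of the Confidence Intervals}
\label{app:boot}

We use the Gaussian comparison inequality of Chernozhukov et al.\ (2022, Proposition~2.1), applied to $(Z,-Z)$ and $(Z',-Z')$.
Let $Z,Z'\in\R^p$ be centered Gaussian vectors, where $Z$ has unit variances.
If their covariance matrices differ entrywise by at most $\Delta$, then
\begin{equation}\label{eq:comp}
\sup_{R\in\mathcal R}|P(Z\in R)-P(Z'\in R)|\le C\sqrt\Delta\,\log(2p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
We may assume that $\delta$ is smaller than any prescribed absolute constant.
Since $\ell\ge1$, we have $\eta\le\delta^2/L^2$.
By Theorem~\ref{thm:cov}, there is an event $\Omega_0$ of probability at least $1-1/n$ on which
\[
\Delta\le\Delta_0:=C\delta^2/L^2\le1/2 .
\]
On $\Omega_0$, \eqref{eq:comp} bounds the distance between the conditional law of $\wh W$ and the law of $Z$ by $C\delta$.
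Theorem~\ref{thm:clt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Keep $\Omega_0$ and $\Delta_0$, and note that $1/n\le\delta$ by \eqref{eq:betalow}.
Let $H$ be the continuous distribution function of $|Z|_\infty$.
We first show that
\begin{equation}\label{eq:scale}
\sup_{z\ge0}|H((1\pm\Delta_0)z)-H(z)|\le C\delta .
\end{equation}
For $z\le4\sqrt L$, inequality \eqref{eq:naz} applied to $(Z,-Z)$ gives the bound $C\Delta_0L\le C\delta$.
For larger $z$, both arguments exceed $2\sqrt L$, and $1-H(2\sqrt L)\le2pe^{-2L}\le1/n$.

On $\Omega_0$, we have $|\wh\sigma_a-1|\le\Delta_0$ for all $a$.
Moreover, the correlation matrix belonging to $\wh\Sigma$ differs entrywise from $\Sigma$ by at most $2\Delta_0$.
By \eqref{eq:comp}, the conditional distribution function of $\max_a|\wh W_a|/\wh\sigma_a$ is uniformly within $C_1\delta$ of $H$, for an absolute constant $C_1$.
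This function is continuous, so $|H(\wh z)-(1-\alpha)|\le C_1\delta$.
Hence $z_-\le\wh z\le z_+$ on $\Omega_0$, with the nonrandom bounds
\[
z_-=\inf\{z\ge0:H(z)\ge1-\alpha-C_1\delta\},\qquad z_+=\sup\{z\ge0:H(z)\le1-\alpha+C_1\delta\}\le\infty .
\]
The coverage probability therefore lies between
\begin{equation}\label{eq:cover}
P\big(|W|_\infty\le(1-\Delta_0)z_-\big)-\frac1n\qquad\text{and}\qquad P\big(|W|_\infty\le(1+\Delta_0)z_+\big)+\frac1n .
\end{equation}
By Theorem~\ref{thm:clt} and \eqref{eq:scale}, the lower bound is at least $1-\alpha-C\delta$ and the upper bound is at most $1-\alpha+C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
For the scheme \eqref{eq:boot2},
\[
\bar\Sigma:=E(\wh\Sigma)=\Sigma+\sum_{i<j:\,\{i,j\}\notin\cP}c_{ij}(f_i+f_j)(f_i+f_j)^\top ,
\]
so $\bar\Sigma-\Sigma$ is positive semidefinite.
In this proof, rescale the coordinates so that $\bar\Sigma_{aa}=1$.
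Then $\sigma_a\le1$ and $|f_{ia}|\le\beta_0/2$.

For $x=f_{\cdot a}\pm f_{\cdot b}$, the quadratic form in Appendix~\ref{app:cov} is replaced by a sum of two nonnegative parts, each with mean at most $4$.
The first is $Q$ restricted to the pairs in $\cP$.
Steps 1--3 of Appendix~\ref{app:cov} apply to it with $\beta_0$ and $\kappa_0$, once the sums $R_i$ are restricted in the same way.
The second is $\sum_iX_iw_ix_i^2$, where $w_i\le2$.
Here we choose a single unit $J=\{i\}$ with probability proportional to $\pi_iw_ix_i^2$.
The coupling of Step~2 then has $D\le2\beta_0^2$, and Step~3 applies again.
As before, we may assume that $\delta_0$ is small.
Hence, with probability at least $1-1/n$,
\[
\max_{a,b}|\wh\Sigma_{ab}-\bar\Sigma_{ab}|\le\Delta_0:=C\delta_0^2/L^2\le1/2 .
\]

Repeat the previous proof with $\delta_0$ in place of $\delta$ and with $H$ the distribution function of $|\bar Z|_\infty$, where $\bar Z\sim N(0,\bar\Sigma)$.
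This gives \eqref{eq:scale} and the lower bound in \eqref{eq:cover}.
Adding an independent centered Gaussian vector to $Z$ cannot increase the probability of a symmetric convex set (Anderson, 1955).
With Theorem~\ref{thm:clt} and $\beta\le\beta_0$, it follows that for every $z\ge0$,
\[
P(|W|_\infty\le z)\ge P(|Z|_\infty\le z)-C\delta_0\ge H(z)-C\delta_0 .
\]
Taking $z=(1-\Delta_0)z_-$ and using \eqref{eq:scale} concludes the proof.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T.~W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc.\ Amer.\ Math.\ Soc.} 6, 170--176.

Beaumont, J.-F. and Patak, Z. (2012). On the generalized bootstrap for sample surveys with special attention to Poisson sampling. \emph{Int.\ Stat.\ Rev.} 80, 127--148.

Berger, Y.~G. (1998). Rate of convergence to normal distribution for the Horvitz-Thompson estimator. \emph{J.\ Statist.\ Plann.\ Inference} 67, 209--226.

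Boistard, H., Lopuha\"a, H.~P. and Ruiz-Gazen, A. (2017). Functional central limit theorems for single-stage sampling designs. \emph{Ann.\ Statist.} 45, 1728--1758.

Borcea, J., Br\"and\'en, P. and Liggett, T.~M. (2009). Negative dependence and the geometry of polynomials. \emph{J.\ Amer.\ Math.\ Soc.} 22, 521--567.

Br\"and\'en, P. and Jonasson, J. (2012). Negative dependence in sampling. \emph{Scand.\ J.\ Stat.} 39, 830--838.

Cardot, H. and Josserand, E. (2011). Horvitz-Thompson estimators for functional data: asymptotic confidence bands and optimal allocation for stratified sampling. \emph{Biometrika} 98, 107--118.

Chauvet, G. and Le Gleut, R. (2021). Inference under pivotal sampling: properties, variance estimation, and application to tesselation for spatial sampling. \emph{Scand.\ J.\ Stat.} 48, 108--131.

Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic normality. arXiv:2610.09168.

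Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann.\ Statist.} 41, 2786--2819.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann.\ Probab.} 45, 2309--2352.

Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann.\ Statist.} 50, 2562--2586.

Dobler, D. (2017). A discontinuity adjustment for subdistribution function confidence bands applied to right-censored competing risks data. arXiv:1702.01081.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom.\ Funct.\ Anal.} 23, 532--569.

Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann.\ Probab.} 48, 2494--2524.

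Ghosh, S. and Goldstein, L. (2011). Concentration of measures via size-biased couplings. \emph{Probab.\ Theory Related Fields} 149, 271--278.

Ghosh, S., Liggett, T.~M. and Pemantle, R. (2017). Multivariate CLT follows from strong Rayleigh property. \emph{Proceedings of ANALCO 2017}, 139--147.

H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann.\ Math.\ Statist.} 35, 1491--1523.

Huang, H. (2019). Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Ann.\ of Math.} 190, 949--955.

Loonis, V. and Mary, X. (2019). Determinantal sampling designs. \emph{J.\ Statist.\ Plann.\ Inference} 199, 60--88.

Marcus, A.~W., Spielman, D.~A. and Srivastava, N. (2015). Interlacing families II: mixed characteristic polynomials and the Kadison-Singer problem. \emph{Ann.\ of Math.} 182, 327--350.

Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

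Pemantle, R. and Peres, Y. (2014). Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. \emph{Combin.\ Probab.\ Comput.} 23, 140--160.

Rao, J.~N.~K. and Wu, C.~F.~J. (1988). Resampling inference with complex survey data. \emph{J.\ Amer.\ Statist.\ Assoc.} 83, 231--241.

Sen, A.~R. (1953). On the estimate of the variance in sampling with varying probabilities. \emph{J.\ Indian Soc.\ Agric.\ Statist.} 5, 119--127.

Yates, F. and Grundy, P.~M. (1953). Selection without replacement from within strata with probability proportional to size. \emph{J.\ Roy.\ Statist.\ Soc.\ Ser.\ B} 15, 253--261.

\endgroup
\end{document}
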